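\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rat}{\dashrightarrow}

\title[(Relative) dynamical degrees via B\'ezout's inequality]{(Relative) dynamical degrees of rational maps via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B\'ezout's inequality, Dynamical degrees, Product formula, Rational maps, Relative dynamical degrees, Syzygies}
\subjclass[2020]{14E05, 14C17, 37F80, 32H50}

\begin{document}
\begin{abstract}
We give a short proof of Truong's theorem that the dynamical degrees of a dominant rational map exist, are birational invariants, are log-concave, and can be computed on cycles modulo numerical equivalence. Existence and birational invariance come from one application of B\'ezout's inequality in the ambient projective space. The statement on cycles comes from two consecutive syzygies of a structure sheaf. We also construct the relative dynamical degrees, and obtain the product formula from the spectral radius of a block triangular matrix. The proofs hold in every characteristic, and use neither Chow's moving lemma nor inequalities of Siu type.
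\end{abstract}
\maketitle

\section{Introduction}

The dynamical degrees of a map measure how fast its iterates increase the volumes of subvarieties. For a dominant meromorphic selfmap $f$ of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$, they are the numbers
\[
\lambda_p(f)=\lim_{n\to\infty}\Big(\int_X(f^n)^*(\omega^p)\wedge\omega^{k-p}\Big)^{1/n},\qquad 0\le p\le k.
\]
When $f$ is holomorphic, its topological entropy is $\max_p\log\lambda_p(f)$, by Gromov \cite{gromov} and Yomdin \cite{yomdin}. In general $(f^n)^*\neq(f^*)^n$, and even the existence of the limit needs an argument. It is due to Russakovskii and Shiffman \cite{rs} for $\PP^k$, and to Dinh and Sibony \cite{ds04,ds05}, who regularize positive closed currents, for all $X$. For maps preserving a fibration, Dinh and Nguyen \cite{dn} introduced relative dynamical degrees and proved a product formula; see also \cite{dnt}.

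Truong \cite{truong15} gave an algebraic theory in characteristic zero, based on a quantitative form of Chow's moving lemma and on resolution of singularities. He later treated all characteristics using alterations \cite{truong20}. Dang \cite{dang} found another approach, through Siu's inequality in higher codimension and cones of basepoint free classes. The numerical form of this inequality, known as the reverse Khovanskii--Teissier inequality, was proved with the best constant by Jiang and Li \cite{jl} using Okounkov bodies, and with a weaker constant by Hu and Xiao \cite{hx} using the Hodge index theorem. Abboud and Xie \cite{ax} recently gave another proof of the product formula, building on Dang's work. See \cite{cantat} for a survey of the subject.

Our aim is a simpler proof of the following result, which is Theorem 1.1 of \cite{truong15} without the restriction on the characteristic. Throughout, $K$ is an algebraically closed field, and varieties are integral and projective over $K$. Degrees of cycles are taken in a fixed projective embedding.

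\begin{theorem}\label{ThmMain}
Let $X\subset\PP^N$ be a smooth variety of dimension $k$, let $H_X$ be an ample divisor on $X$, and let $f:X\rat X$ be a dominant rational map. Let $0\le p\le k$.

1) The limit $\lambda_p(f)=\lim_{n\to\infty}\deg((f^n)^*(H_X^p))^{1/n}$ exists. It depends neither on $H_X$ nor on the embedding.

2) The number $\lambda_p(f)$ is invariant under birational conjugacy.

3) We have $\lambda_0(f)=1$ and $\lambda_p(f)\ge1$. If $0<p<k$, then $\lambda_p(f)^2\ge\lambda_{p-1}(f)\lambda_{p+1}(f)$.

4) Let $N^p_{\mathbb R}(X)$ be the space of real cycles of codimension $p$ modulo numerical equivalence, and let $(f^n)^*_p$ be the pullback by $f^n$ on this space. For the operator norm associated with any norm on $N^p_{\mathbb R}(X)$,
\[
\lambda_p(f)=\lim_{n\to\infty}\|(f^n)^*_p\|^{1/n}.
\]
\end{theorem}

Smoothness is used only in 4), so $\lambda_p(f)$ is defined on every variety.

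Here is the idea of the proof. Write $\deg_p(f)$ for the degree of the pullback by $f$ of a linear section of codimension $p$. Roughly, $\deg_p(f\circ h)$ counts the points of a suitable open set where two cycles meet: the preimage of a linear section under $f$, of degree $\deg_p(f)$, and the image of a linear section under $h$, of degree $\deg_p(h)$. These cycles may meet badly outside the open set. There is no need to move them, because B\'ezout's inequality in $\PP^N$ bounds the number of isolated points of any intersection. Hence
\begin{equation}\label{EqSub}
\deg_p(f\circ h)\le\deg_p(f)\deg_p(h),
\end{equation}
which gives 1) and 2). Part 3) follows from the Hodge index theorem, as in \cite{truong15}. For 4), given a subvariety $V$ of codimension $p$, we write both classes $aH_X^p\pm[V]$, for large $a$, as nonnegative combinations of Chern classes of globally generated bundles. This step does not involve the map.

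A multigraded version of the same point count proves the other two main results of \cite{truong15}, namely Theorems 1.2 and 1.3 there.

\begin{theorem}\label{ThmRel}
Let $X$ and $Y$ be varieties of dimensions $k$ and $l$, with ample divisors $H_X$ and $H_Y$. Let $f:X\rat X$, $g:Y\rat Y$ and $\pi:X\rat Y$ be dominant rational maps with $\pi\circ f=g\circ\pi$. There are numbers $\lambda_p(f|\pi)$, for $0\le p\le k-l$, which are invariant under birational changes of $X$ and $Y$ and have the following properties.

1) If $\pi$ is regular, then $\lambda_p(f|\pi)=\lim_{n\to\infty}\deg((f^n)^*(H_X^p)\cdot\pi^*(H_Y^l))^{1/n}$.

2) We have $\lambda_0(f|\pi)=1$ and $\lambda_p(f|\pi)\ge1$.

3) If $0<p<k-l$, then $\lambda_p(f|\pi)^2\ge\lambda_{p-1}(f|\pi)\lambda_{p+1}(f|\pi)$.
\end{theorem}

\begin{theorem}\label{ThmProd}
In the situation of Theorem \ref{ThmRel}, for $0\le p\le k$,
\[
\lambda_p(f)=\max_{0\le j\le l,\ 0\le p-j\le k-l}\lambda_j(g)\lambda_{p-j}(f|\pi).
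\]
\end{theorem}

\begin{remarks}
The three theorems are known in every characteristic \cite{truong20,dang}. We compare our proofs with the earlier ones.

1) The approach of \cite{dang,jl} uses an inequality
\[
(B^k)(A^p\cdot C^{k-p})\le c\,(A^p\cdot B^{k-p})(B^p\cdot C^{k-p})
\]
for nef divisors on a common model of $h$ and $f\circ h$. The factor $B^k$ is needed there to cancel the topological degree of $h$. We push forward to the graph of $f$ before estimating. The factor is then unnecessary, and the inequality without it is a point count (Lemma \ref{LemCount}). For $\PP^k$, inequality (\ref{EqSub}) is in \cite{rs}, and related bounds on special varieties are in \cite[Section 4]{bbs}. The idea of bounding cycles on $X$ by passing to a projective space underlies both \cite{ds05} and \cite{truong15}; see especially the remark inside the proof of \cite[Theorem 5.3]{truong15}.

2) Part 4) is proved in \cite{truong15} by the moving lemma, and in \cite{dang} by a Siu inequality for basepoint free classes. We use instead a syzygy construction borrowed from Kleiman's work on smoothing cycles \cite{kleiman}. The resulting Lemma \ref{LemSyz} is a version, for smooth $X$, of the theorem of Fulger and Lehmann \cite{fl} that $H_X^p$ is interior to the pliant cone.

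3) Lemma \ref{LemMulti} takes the place of the K\"unneth type estimates of \cite{dn,dnt,truong15,dang}, from which we take the idea of splitting the diagonal. The matrices of Section 4 are familiar for monomial maps of $(\PP^1)^k$, see \cite{lin}. We attach them to any rational map by choosing a transcendence basis. An invariant fibration makes them block triangular, and Theorem \ref{ThmProd} follows in a few lines.
\end{remarks}

Theorem \ref{ThmMain} is proved in Section 3, from the textbook facts recalled in Section 2. Sections 4 and 5 prove the other two theorems.

\section{Preliminaries on algebraic cycles}

We use the intersection theory of \cite{fulton}, and identify a $0$-cycle with its degree. Divisors are Cartier. A divisor is \emph{free} if its linear system has no base point. The hyperplane class of $X\subset\PP^N$ is denoted by $\omega_X$.

\subsection{General divisors}
Let $Z$ be a variety and $U\subset Z$ a dense open set.

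(G1) A product of free divisors on $Z$ is represented by an effective cycle all of whose components meet $U$. Indeed, choose the divisors one at a time in their linear systems, each containing no component of the preceding cycle $S$ and no component of $|S|\setminus U$. Likewise, the product of a free divisor with any effective cycle is represented by an effective cycle.

(G2) Let $A_1,\dots,A_p$ be very ample, and let $W\subset Z$ be a subvariety of dimension $p$ which meets $U$. General members of $|A_1|,\dots,|A_p|$ intersect in an effective cycle $V$ of class $A_1\cdots A_p$. By Bertini's theorem, $|V|\cap W$ consists of exactly $A_1\cdots A_p\cdot W$ distinct points, all in $U$.

(G3) If $A$ is free and $L$ is very ample, then $nA+L$ is very ample for $n\ge0$. Letting $n\to\infty$, we see that an inequality between intersection numbers which is homogeneous in $A$ holds for free $A$ once it holds for very ample $A$.

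\subsection{B\'ezout's inequality}
If $V$ and $W$ are effective cycles in $\PP^N$, each of pure dimension, then
\begin{equation}\label{EqBezout}
\#\{\text{isolated points of }|V|\cap|W|\}\le\deg(V)\deg(W).
\end{equation}
Nothing is assumed about the dimension of the intersection. We recall the proof (see \cite[Section 8.4]{fulton}). We may take $V$ and $W$ to be varieties. Their ruled join in $\PP^{2N+1}$ has degree $\deg(V)\deg(W)$, and its intersection with the hyperplanes $x_i=y_i$, $0\le i\le N$, is $V\cap W$. Cutting a closed set by a hyperplane never increases the sum of the degrees of its irreducible components.

\subsection{The Hodge index theorem}
If $A,B$ are free divisors on a variety of dimension $k\ge2$, and $\gamma$ is a product of $k-2$ free divisors, then
\begin{equation}\label{EqHodge}
(A\cdot B\cdot\gamma)^2\ge(A^2\cdot\gamma)(B^2\cdot\gamma).
\end{equation}
Indeed, by (G3) we may take all the divisors to be very ample. By Bertini's theorem $\gamma$ is then the class of an integral surface, and (\ref{EqHodge}) is the Hodge index theorem on a desingularization of this surface (see \cite[Section 1.6]{laz}).

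\subsection{Chern classes}
On a smooth variety $X$, every coherent sheaf has a total Chern class in the Chow ring $A^*(X)_{\mathbb Q}$, and this class is multiplicative in short exact sequences. We need two standard facts.

(C1) If $E$ is a globally generated vector bundle and $S$ is an effective cycle, then $c_p(E)\cdot S$ is represented by an effective cycle \cite[Example 12.1.7]{fulton}.

(C2) If $V\subset X$ is a subvariety of codimension $p\ge1$, then $\mathrm{ch}(\OO_V)=[V]+\cdots$, where the dots denote terms of codimension greater than $p$ \cite[Example 15.2.16]{fulton}. Twisting does not change the leading term. So Newton's identities give, for every integer $t$,
\[
c(\OO_V(t))=1+(-1)^{p-1}(p-1)!\,[V]+\cdots.
\]

\section{Dynamical degrees}

\subsection{The degree of a composition}
A \emph{model} of $X$ is a variety $Z$ with a birational morphism $\sigma:Z\to X$. Let $f:X\rat X'$ be a dominant rational map between embedded varieties of dimension $k$. Choose a model on which $\tau=f\circ\sigma$ is a morphism, for example the graph $\Gamma_f\subset X\times X'$, and put
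\[
\deg_p(f)=(\tau^*\omega_{X'})^p\cdot(\sigma^*\omega_X)^{k-p}.
\]
By the projection formula, this integer does not depend on the model, and it is the degree of the class $f^*(\omega_{X'}^p)=\sigma_*((\tau^*\omega_{X'})^p)$.

We have $\deg_p(f)\ge1$. Indeed, by (G1) we can represent $(\sigma^*\omega_X)^{k-p}$ by an effective cycle $S$ on each component of which $\tau$ is generically finite. Since $(\sigma^*\omega_X)^p\cdot S=\deg(X)$, the cycle $S$ is nonzero. Hence $\deg_p(f)=\deg(\tau_*S)\ge1$.

\begin{lemma}\label{LemCount}
Let $\sigma:Z\to X\subset\PP^N$ be a model, let $B=\sigma^*\omega_X$, and let $U\subset Z$ be the preimage of a dense open set over which $\sigma$ is an isomorphism. Let $A$ be a free divisor on $Z$, and $W$ an effective $p$-cycle all of whose components meet $U$. Then
\[
A^p\cdot W\le(A^p\cdot B^{k-p})(B^p\cdot W).
\]
\end{lemma}

\begin{proof}
We may assume that $W$ is a variety and, by (G3), that $A$ is very ample. By (G2) there is an effective cycle $V$ of class $A^p$ which meets $W$ in exactly $A^p\cdot W$ points, all in $U$. Since $\sigma$ is an isomorphism over $\sigma(U)$, their images are distinct isolated points of $|\sigma_*V|\cap|\sigma_*W|$. By (\ref{EqBezout}), their number is at most
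\[
\deg(\sigma_*V)\deg(\sigma_*W)=(A^p\cdot B^{k-p})(B^p\cdot W).\qedhere
\]
\end{proof}

\begin{lemma}\label{LemSub}
Let $h:X_0\rat X$ and $f:X\rat X'$ be dominant rational maps between embedded varieties of dimension $k$. Then $\deg_p(f\circ h)\le\deg_p(f)\deg_p(h)$.
\end{lemma}

\begin{proof}
Let $Z$ be the graph of $f$, with projections $\sigma$ and $\tau$. Put $A=\tau^*\omega_{X'}$, and take $B$ and $U$ as in Lemma \ref{LemCount}. Let $Z_0$ be the graph of $\sigma^{-1}\circ h$, with projections $\sigma_0:Z_0\to X_0$ and $\eta:Z_0\to Z$. The open set $\eta^{-1}(U)$ is nonempty because $h$ is dominant. By (G1), represent $(\sigma_0^*\omega_{X_0})^{k-p}$ by an effective cycle $S$ whose components meet $\eta^{-1}(U)$. The components of $W=\eta_*S$ meet $U$, and the projection formula gives
\[
A^p\cdot W=\deg_p(f\circ h),\qquad B^p\cdot W=\deg_p(h).
\]
Since $A^p\cdot B^{k-p}=\deg_p(f)$, Lemma \ref{LemCount} is the required inequality.
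\end{proof}

\subsection{Pullback of arbitrary cycles}
In this subsection $X\subset\PP^N$ is smooth of dimension $k$, and $\omega=\omega_X$. The pullback by a dominant rational map $f:X\rat X$ is $f^*\alpha=\pr_{1*}([\Gamma_f]\cdot\pr_2^*\alpha)$. For $\alpha\in A^p(X)$ and $\beta\in A^{k-p}(X)$ we have
\begin{equation}\label{EqPair}
f^*\alpha\cdot\beta=[\Gamma_f]\cdot\pr_2^*\alpha\cdot\pr_1^*\beta=\alpha\cdot\pr_{2*}([\Gamma_f]\cdot\pr_1^*\beta).
\end{equation}
Thus $f^*$ induces an endomorphism $f_p^*$ of $N^p_{\mathbb R}(X)$. This space has finite dimension \cite[Example 19.1.4]{fulton}, and the intersection pairing makes it dual to $N^{k-p}_{\mathbb R}(X)$.

Let $P^p\subset A^p(X)_{\mathbb Q}$ be the set of nonnegative rational combinations of the classes $c_p(E)$, where $E$ is a globally generated vector bundle. It contains $\omega^p=c_p(\OO_X(1)^{\oplus p})$.

\begin{lemma}\label{LemSyz}
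For every subvariety $V\subset X$ of codimension $p$, there is an integer $a_V>0$ such that both classes $a_V\omega^p\pm[V]$ lie in $P^p$.
\end{lemma}

\begin{proof}
The case $p=0$ is clear, so let $p\ge1$. Starting from $F_0=\OO_V$, Serre's theorem on global generation gives exact sequences
\[
0\to F_{i+1}\to\OO_X(-t_i)^{\oplus r_i}\to F_i\to0\qquad(i\ge0).
\]
The local rings of $X$ are regular of dimension at most $k$, so $F_k$ and $F_{k+1}$ are locally free. Fix $t$ such that $F_k(t)$ and $F_{k+1}(t)$ are globally generated. By multiplicativity, $c(F_i(t))$ is the product of $c(\OO_V(t))^{(-1)^i}$ and a polynomial in $\omega$ with constant term $1$. By (C2), there are therefore integers $a_i$ with
\[
c_p(F_i(t))=a_i\omega^p+(-1)^{i+p-1}(p-1)!\,[V].
\]
The values $i=k$ and $i=k+1$ give the two signs. Divide by $(p-1)!$ and add suitable positive multiples of $\omega^p$.
\end{proof}

\begin{lemma}\label{LemNorm}
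For every norm on $N^p_{\mathbb R}(X)$ there is $C>0$ such that, for all dominant rational maps $f:X\rat X$,
\[
C^{-1}\deg_p(f)\le\|f_p^*\|\le C\deg_p(f).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $T\mapsto T(\omega^p)\cdot\omega^{k-p}$ is a linear form on $\mathrm{End}(N^p_{\mathbb R}(X))$.

For the second, note that $f^*\alpha\cdot\beta\ge0$ for $\alpha\in P^p$ and $\beta\in P^{k-p}$. This follows from (\ref{EqPair}) by applying (C1) twice on $X\times X$. So for subvarieties $V,W$ of codimensions $p$ and $k-p$, and for $\epsilon=\pm1$, Lemma \ref{LemSyz} gives
\begin{align*}
0&\le f^*(a_V\omega^p+V)\cdot(a_W\omega^{k-p}+\epsilon W)+f^*(a_V\omega^p-V)\cdot(a_W\omega^{k-p}-\epsilon W)\\
&=2a_Va_W\deg_p(f)+2\epsilon\,f^*V\cdot W.
\end{align*}
Hence $|f^*V\cdot W|\le a_Va_W\deg_p(f)$. Choose bases $(V_i)$ of $N^p_{\mathbb R}(X)$ and $(W_j)$ of $N^{k-p}_{\mathbb R}(X)$ consisting of subvarieties. Then $T\mapsto\max_{i,j}|T(V_i)\cdot W_j|$ is a norm on $\mathrm{End}(N^p_{\mathbb R}(X))$, and it is equivalent to the operator norm.
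\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
1) and 2). The sequence $\deg_p(f^n)\ge1$ is submultiplicative by Lemma \ref{LemSub}. By Fekete's lemma, the limit
\[
\lambda_p(f)=\lim_{n\to\infty}\deg_p(f^n)^{1/n}\ge1
\]
exists. Let $u:X\rat X'$ be a birational map to another embedded variety. By Lemma \ref{LemSub}, composing with $u$ or $u^{-1}$ increases $\deg_p$ by at most a fixed factor. Hence the ratio of any two of the sequences
\[
\deg_p(f^n),\qquad\deg_p(u\circ f^n),\qquad\deg_p(u\circ f^n\circ u^{-1})
\]
is bounded. Comparing the first and the third gives birational invariance, and in particular independence of the embedding. Now let $X'$ be $X$ embedded by a very ample multiple $sH_X$, and let $u$ be the identity. The second sequence is then $s^p\deg((f^n)^*(H_X^p))$, which proves 1).

3) We have seen that $\lambda_p(f)\ge1$. Also $\lambda_0(f)=1$, since $\deg_0(f^n)=\deg(X)$. Inequality (\ref{EqHodge}) on the graph of $f^n$ gives $\deg_p(f^n)^2\ge\deg_{p-1}(f^n)\deg_{p+1}(f^n)$. Take $n$-th roots and let $n\to\infty$.

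4) Apply Lemma \ref{LemNorm} to $f^n$, take $n$-th roots and let $n\to\infty$. \qed

\section{Relative dynamical degrees}

From now on $X$ may be singular. A \emph{divisor over $X$} is a divisor class on a model of $X$, identified with its pullbacks to higher models. Intersection numbers of such divisors are computed on any common model. If $h:X_0\rat X$ is dominant and $D$ is a divisor on a model $Z$ of $X$, then $h$ induces a morphism from some model of $X_0$ onto $Z$. We write $D^h$ for the pullback of $D$ by this morphism. It is a divisor over $X_0$, and it is free if $D$ is.

\subsection{Matrices of degrees}
Fix a transcendence basis $x_1,\dots,x_k$ of $K(X)$ over $K$. Let $B_i$ be the pullback of a point by $x_i:X\rat\PP^1$. It is a free divisor over $X$, and $B_i^2=0$. For $I\subset\{1,\dots,k\}$, with complement $I^c$, put $B_I=\prod_{i\in I}B_i$ and $B_I^f=\prod_{i\in I}B_i^f$. To a dominant map $f:X\rat X$ we attach the matrix of nonnegative integers
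\[
M_p(f)=\big(B_{I^c}\cdot B_J^f\big)_{|I|=|J|=p}.
\]

We shall use the following form of B\'ezout's inequality. If $S$ is an effective $d$-cycle on a variety and $D_1,\dots,D_d$ are effective free divisors, then
\begin{equation}\label{EqBezout2}
\#\{\text{isolated points of }|S|\cap D_1\cap\dots\cap D_d\}\le D_1\cdots D_d\cdot S.
\end{equation}
This is clear for $d=0$. For $d\ge1$ we may assume that $S$ is a variety. If $S\subset D_1$, the set is cut out on $S$ by $d-1$ divisors and has no isolated point, while the right side is nonnegative. Otherwise, apply induction to the effective cycle $D_1\cdot S$, whose support is $S\cap D_1$.

\begin{lemma}\label{LemMulti}
For dominant maps $f,h:X\rat X$, we have $M_p(f\circ h)\le M_p(h)M_p(f)$ entry by entry.
\end{lemma}

\begin{proof}
Let $Z$ be a model on which $x=(x_1,\dots,x_k)$ and $x\circ f$ are morphisms to $(\PP^1)^k$. The equation $x_i(v)=x_i(w)$ defines an effective free divisor $D_i$ on $Z\times Z$, of class $\pr_1^*B_i+\pr_2^*B_i$. Since $x$ is generically finite, $T=D_1\cap\dots\cap D_k$ has dimension $k$ over a dense open subset of $(\PP^1)^k$. Hence the diagonal is an irreducible component of $T$. Let $U\subset Z$ be the dense open set of those $z$ for which $(z,z)$ lies on no other component of $T$.

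Let $A_1,\dots,A_p$ be free divisors on $Z$, and let $W$ be an effective $p$-cycle whose components meet $U$. We claim that
\begin{equation}\label{EqMulti}
A_1\cdots A_p\cdot W\le\sum_{|\Lambda|=p}(B_\Lambda\cdot W)(B_{\Lambda^c}\cdot A_1\cdots A_p).
\end{equation}
We may assume that $W$ is a variety and that the $A_i$ are very ample. Take $V$ as in (G2). For each of the $A_1\cdots A_p\cdot W$ points $z$ of $|V|\cap W$, the set $T$ agrees with the diagonal near $(z,z)$. So $(z,z)$ is isolated in $(|V|\times W)\cap T$. By (\ref{EqBezout2}), the number of these points is at most $D_1\cdots D_k\cdot(V\times W)$, which expands to the right side of (\ref{EqMulti}).

Now fix $I$ and $J$. Let $Z_0$ be a model of $X$ on which $x$ is a morphism and $h$ induces a morphism $\eta:Z_0\to Z$. By (G1), represent $B_{I^c}$ on $Z_0$ by an effective cycle $S$ whose components meet $\eta^{-1}(U)$. For $W=\eta_*S$ we have $B_J^f\cdot W=M_p(f\circ h)_{IJ}$ and $B_\Lambda\cdot W=M_p(h)_{I\Lambda}$. Apply (\ref{EqMulti}) with $A_1\cdots A_p=B_J^f$.
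\end{proof}

To compare these matrices with degrees, we use Kodaira's lemma in the following form.

\begin{lemma}\label{LemKodaira}
Let $D,D'$ be free divisors over $X$, where $D$ is the pullback of an ample divisor by a generically finite dominant rational map. There is $c>0$ such that $(D')^f\cdot\gamma\le c\,D^f\cdot\gamma$ for every dominant $f:X\rat X$, including the identity, and every product $\gamma$ of $k-1$ free divisors over $X$.
\end{lemma}

\begin{proof}
On a model $Z$ carrying $D'$, write $D=u^*L$ with $u$ a generically finite surjective morphism and $L$ ample. The coherent sheaf $u_*\OO_Z(-D')$ is nonzero, so its twist by $cL$ has a nonzero section for some $c>0$. Thus $cD-D'$ is effective. So is its pullback by any dominant map, and we conclude by (G1).
\end{proof}

For a nonnegative square matrix $M$, let $|M|$ be the sum of its entries. Then $|MM'|\le|M||M'|$ and $|M\otimes M'|=|M||M'|$, and the spectral radius satisfies $\rho(M)=\lim_{s\to\infty}|M^s|^{1/s}\le|M|$. We write $\asymp$ between two quantities if each is at most a constant multiple of the other, with constants independent of the maps $f,g$.

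The divisor $B=B_1+\dots+B_k$ is the pullback by $x$ of an ample divisor on $(\PP^1)^k$. By Lemma \ref{LemKodaira} we can exchange $B$ and $\omega_X$, one factor at a time. Since $B_i^2=0$, this gives
\begin{equation}\label{EqCompare}
p!\,(k-p)!\,|M_p(f)|=B^{k-p}\cdot(B^f)^p\asymp\deg_p(f).
\end{equation}

\subsection{Maps preserving a fibration}
Let $f,g,\pi$ be as in Theorem \ref{ThmRel}, and put $m=k-l$. Given finitely many divisors over $X$ and over $Y$, choose models $Z$ and $Y'$ which carry them and on which $\pi$ induces a morphism $Z\to Y'$. A product of more than $l$ divisors pulled back from $Y'$ is zero. A product $\gamma$ of $m$ divisors on $Z$ pushes forward to $r[Y']$ for some integer $r$. Hence, for all divisors $L_1,\dots,L_l$ on $Y'$,
\begin{equation}\label{EqFiber}
L_1^\pi\cdots L_l^\pi\cdot\gamma=r\,(L_1\cdots L_l).
\end{equation}

Choose a transcendence basis $y_1,\dots,y_l$ of $K(Y)$. It defines divisors $C_1,\dots,C_l$ over $Y$ and matrices $M_j(g)$ as above. Put $e=C_1\cdots C_l=[K(Y):K(y_1,\dots,y_l)]$. Complete the functions $x_i=y_i\circ\pi$, $i\le l$, to a transcendence basis of $K(X)$. The relation $\pi\circ f=g\circ\pi$ gives
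\[
B_i=C_i^\pi,\qquad B_i^f=(C_i^g)^\pi\qquad(1\le i\le l).
\]
For $I\subset\{1,\dots,k\}$, write $I'=I\cap\{1,\dots,l\}$ and $I''=I\setminus I'$. For $0\le p\le m$, let $R_p(f)$ be the submatrix of $M_p(f)$ given by $I'=J'=\emptyset$.

\begin{lemma}\label{LemBlock}
We have $M_p(f)_{IJ}=0$ if $|J'|>|I'|$, so $M_p(f)$ is block triangular. Its diagonal blocks are
\[
e^{-1}M_j(g)\otimes R_{p-j}(f),\qquad 0\le j\le l,\quad 0\le p-j\le m.
\]
\end{lemma}

\begin{proof}
The product $B_{I^c}\cdot B_J^f$ has $l-|I'|+|J'|$ factors of index at most $l$, and these are pulled back from a model of $Y$. So it vanishes if $|J'|>|I'|$. Suppose that $|I'|=|J'|=j$, and let $\gamma$ be the product of the other $m$ factors. Two applications of (\ref{EqFiber}), with the same $r$, give
\[
M_p(f)_{IJ}=r\,M_j(g)_{I'J'},\qquad R_{p-j}(f)_{I''J''}=B_1\cdots B_l\cdot\gamma=re.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ThmRel}}
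After taking multiples, we may assume that $H_X$ and $H_Y$ are very ample. Put
\[
\deg_p(f|\pi)=(H_X^f)^p\cdot(H_Y^\pi)^l\cdot\omega_X^{m-p}.
\]
If $\pi$ is regular, this equals $\deg(f^*(H_X^p)\cdot\pi^*(H_Y^l))$ by the projection formula.

This integer is positive. Indeed, let $L$ be very ample on a model where $\pi$ is a morphism. An intersection of $m$ members of $|L|$ meets every fiber of $\pi$, so $r>0$ in (\ref{EqFiber}) for $\gamma=L^m$. Thus $(H_Y^\pi)^l\cdot L^m>0$. By Lemma \ref{LemKodaira}, the product stays positive when each factor $L$ is replaced by $H_X^f$ or $\omega_X$.

Since products of more than $l$ divisors from $Y$ vanish, we have
\begin{equation}\label{EqCompareRel}
p!\,(m-p)!\,|R_p(f)|=B_1\cdots B_l\cdot B^{m-p}\cdot(B^f)^p\asymp\deg_p(f|\pi).
\end{equation}
In the last step, (\ref{EqFiber}) exchanges $B_1\cdots B_l$ with $(H_Y^\pi)^l$, and Lemma \ref{LemKodaira} exchanges the other factors. Lemmas \ref{LemMulti} and \ref{LemBlock} give $R_p(f^{n+s})\le R_p(f^n)R_p(f^s)$. By Fekete's lemma and (\ref{EqCompareRel}), we can therefore define
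\[
\lambda_p(f|\pi)=\lim_{n\to\infty}|R_p(f^n)|^{1/n}=\lim_{n\to\infty}\deg_p(f^n|\pi)^{1/n}\ge1.
\]
The second limit does not involve the transcendence bases. The first is unchanged when $X$ and $Y$ are replaced by birational varieties. This proves birational invariance and 1). Since $\deg_0(f^n|\pi)$ does not depend on $n$, we also obtain 2). For 3), apply (\ref{EqHodge}) to the divisors $H_X^{f^n}$ and $\omega_X$, with $\gamma=(H_X^{f^n})^{p-1}\cdot(H_Y^\pi)^l\cdot\omega_X^{m-p-1}$. Then take $n$-th roots and let $n\to\infty$. \qed

\section{Dynamical degrees of semi-conjugate maps}

\begin{proof}[Proof of Theorem \ref{ThmProd}]
Fix $n\ge1$. Lemma \ref{LemMulti} gives $M_p(f^{ns})\le M_p(f^n)^s$ for all $s\ge1$. So by (\ref{EqCompare}),
\[
\lambda_p(f)^n=\lim_{s\to\infty}|M_p(f^{ns})|^{1/s}\le\rho(M_p(f^n)).
\]
The spectral radius of a block triangular matrix is the largest spectral radius of a diagonal block. Hence Lemma \ref{LemBlock}, applied to $f^n$ and $g^n$, yields
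\[
\lambda_p(f)^n\le\max_{0\le j\le l,\ 0\le p-j\le m}e^{-1}|M_j(g^n)|\,|R_{p-j}(f^n)|\le|M_p(f^n)|.
\]
Take $n$-th roots and let $n\to\infty$. By (\ref{EqCompare}) for $X$ and for $Y$, the right side tends to $\lambda_p(f)$, and the middle term tends to $\max_j\lambda_j(g)\lambda_{p-j}(f|\pi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ax} M. Abboud and J. Xie, \textit{Dynamical degrees of twisted rational maps,} arXiv:2608.09275.

\bibitem{bbs} C. B\"ohning, H.-C. Graf von Bothmer and P. Sosna, \textit{Some properties of dynamical degrees with a view towards cubic fourfolds,} arXiv:1509.08688.

\bibitem{cantat} S. Cantat, \textit{Degr\'es dynamiques,} S\'eminaire Bourbaki, Expos\'e 1243, November 2025.

\bibitem{dang} N.-B. Dang, \textit{Degrees of iterates of rational maps on normal projective varieties,} Proc. London Math. Soc. 121 (2020), 1268--1310.

\bibitem{dn} T.-C. Dinh and V.-A. Nguyen, \textit{Comparison of dynamical degrees for semi-conjugate meromorphic maps,} Comment. Math. Helv. 86 (2011), 817--840.

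\bibitem{dnt} T.-C. Dinh, V.-A. Nguyen and T. T. Truong, \textit{On the dynamical degrees of meromorphic maps preserving a fibration,} Commun. Contemp. Math. 14 (2012), 1250042.

\bibitem{ds04} T.-C. Dinh and N. Sibony, \textit{Regularization of currents and entropy,} Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 959--971.

\bibitem{ds05} T.-C. Dinh and N. Sibony, \textit{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle,} Ann. of Math. 161 (2005), 1637--1644.

\bibitem{fl} M. Fulger and B. Lehmann, \textit{Positive cones of dual cycle classes,} Algebr. Geom. 4 (2017), 1--28.

\bibitem{fulton} W. Fulton, \textit{Intersection theory,} 2nd edition, Springer, 1998.

\bibitem{gromov} M. Gromov, \textit{On the entropy of holomorphic maps,} Enseign. Math. (2) 49 (2003), 217--235.

\bibitem{hx} J. Hu and J. Xiao, \textit{Intersection theoretic inequalities via Lorentzian polynomials,} Math. Ann. 390 (2024).

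\bibitem{jl} C. Jiang and Z. Li, \textit{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies,} Math. Z. 305 (2023), arXiv:2112.02847.

\bibitem{kleiman} S. L. Kleiman, \textit{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles,} Publ. Math. IH\'ES 36 (1969), 281--297.

\bibitem{laz} R. Lazarsfeld, \textit{Positivity in algebraic geometry I,} Springer, 2004.

\bibitem{lin} J.-L. Lin, \textit{Pulling back cohomology classes and dynamical degrees of monomial maps,} arXiv:1010.6285.

\bibitem{rs} A. Russakovskii and B. Shiffman, \textit{Value distribution for sequences of rational mappings and complex dynamics,} Indiana Univ. Math. J. 46 (1997), 897--932.

\bibitem{truong15} T. T. Truong, \textit{(Relative) dynamical degrees of rational maps over an algebraic closed field,} arXiv:1501.01523.

\bibitem{truong20} T. T. Truong, \textit{Relative dynamical degrees of correspondences over a field of arbitrary characteristic,} J. Reine Angew. Math. 758 (2020), 139--182.

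\bibitem{yomdin} Y. Yomdin, \textit{Volume growth and entropy,} Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}
\end{document}
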